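\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pn}{\mathcal{N}}
\newcommand{\m}{\vec{m}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vy}{\vec{y}}
\newcommand{\msrc}{\vec{m}_{\mathrm{src}}}
\newcommand{\mtgt}{\vec{m}_{\mathrm{tgt}}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\fwd}{\rightsquigarrow^{\mathrm{f}}}
\newcommand{\bwd}{\rightsquigarrow^{\mathrm{b}}}
\newcommand{\both}{\rightsquigarrow^{\mathrm{fb}}}

\title{Lexicographic Separators in Continuous Petri Nets}
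\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent Blondin and Esparza showed that unreachability in a
  continuous Petri net always has a certificate, called a locally
  closed bi-separator, that can be found in polynomial time and
  verified in NC.

  We give a short proof of both parts of their theorem, assuming no
  result about Petri nets. The certificate is a lexicographic
  combination of linear inequalities, and its local closure follows by
  contraposition. For a net with $k$ transitions it has at most $k+1$
  clauses, where the original bound is $2k+1$. Verification reduces,
  by Carath\'eodory's theorem in the plane, to systems of four
  inequalities in two unknowns.
\end{abstract}

\section{Introduction}

Many safety questions about concurrent systems amount to showing that
a marking $\mtgt$ of a Petri net cannot be reached from a marking
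$\msrc$. A natural proof of such a fact is a \emph{separator}: a
property that holds at $\msrc$, survives every step, and fails at
$\mtgt$. By a theorem of Leroux~\cite{Ler12}, separators can always be
written in Presburger arithmetic, but they may be enormous.

Much more can be said about \emph{continuous} Petri nets, whose
transitions fire by arbitrary positive real amounts. Fraca and
Haddad~\cite{FH15} proved that their reachability problem is
P-complete. Blondin and Esparza~\cite{BE24} then defined \emph{locally
closed bi-separators}, formulas whose invariance can be verified by
comparing two inequalities at a time. Their main result (Theorems~5.1
and~6.6 there) states that, for a net with set of transitions $T$:
\begin{enumerate}
\item[(a)] if $\mtgt$ is not reachable from $\msrc$, then one can
  compute in polynomial time a locally closed bi-separator with at
  most $2|T|+1$ clauses of at most $2|T|+1$ inequalities each;
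\item[(b)] one can decide in NC whether an arbitrary formula is a
  locally closed bi-separator.
\end{enumerate}
To our knowledge, theirs is the only proof in the literature. For~(a),
it imports two characterizations from~\cite{FH15}, develops exclusion
functions from a version of Farkas' lemma with support constraints,
and takes a solution of maximal support of the marking equation. A
nested case analysis then shows that the resulting formula is locally
closed. For~(b), it dualizes an inclusion between polyhedra. This
takes Haar's lemma, two more applications of Farkas' lemma for strict
inequalities, and a separate characterization of the empty case.

In this paper, we prove~(a) and~(b), with the same definitions, from
two observations. The first is that linear potentials, siphons and
traps can be treated as a single kind of object: an invariant
inequality $\theta(\m,\m')$ that \emph{detects} a transition. For such
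an inequality, the \emph{dual} $\neg\theta(\m',\m)$ is invariant too,
and the detected transition turns the dual into $\theta$. Hence these
inequalities can be stacked lexicographically, and local closure needs
no analysis of where they came from. The bounds in~(a) also drop to
$|T|+1$. The second observation is that a counterexample to a local
check is seen through only two linear forms, so two nonzero
coordinates suffice. This gives~(b) without any use of Farkas' lemma,
and with no special treatment of strictness or emptiness.

Several ingredients come from earlier work. Discarding transitions
round by round is the strategy of~\cite{FH15,BE24}, and our
inequalities are essentially those of~\cite{BE24}, whose formula is
already layered. The firing argument that ends the proof of
Proposition~\ref{prop:dichotomy} is the one underlying the
characterization of reachability in~\cite{JRS03,FH15}; we give it in
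full. The lexicographic shape is familiar from ranking
functions~\cite{ADFG10} and from the separation of convex
sets~\cite{MS87}. Chini and Furbach~\cite{CF21} express the failure of
invariance of a half-space, in discrete nets, by two inequalities like
those of Section~\ref{sec:check}.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:dichotomy}
extracts one inequality from unreachability, and
Section~\ref{sec:local} recalls local closure and introduces duals.
Sections~\ref{sec:construct} and~\ref{sec:check} prove~(a) and~(b).

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Petri nets.}

A \emph{(continuous) Petri net} $\pn$ consists of a finite nonempty
set $P$ of \emph{places}, a finite set $T$ of \emph{transitions}, and
vectors $\Delta_t^-,\Delta_t^+\in\N^P$ for each $t\in T$. The
\emph{inputs} and \emph{outputs} of $t$ are the places where
$\Delta_t^-$ and $\Delta_t^+$, respectively, are positive. The
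\emph{effect} of $t$ is $\Delta_t:=\Delta_t^+-\Delta_t^-$.

A \emph{marking} is a vector $\m\in\R_{\geq0}^P$. A place $p$ is
\emph{empty} in $\m$ if $\m(p)=0$, and \emph{marked} otherwise. For
$Q\subseteq P$, put $\m(Q):=\sum_{p\in Q}\m(p)$. There is a
\emph{step} $\va\step{t}\vb$, which \emph{fires $t$ by the amount}
$\alpha>0$, if
\[
  \va=\vec{r}+\alpha\Delta_t^- \quad\text{and}\quad
  \vb=\vec{r}+\alpha\Delta_t^+ \qquad\text{for some marking }\vec{r}.
\]
Thus the inputs of $t$ are marked in $\va$ and its outputs are marked
in $\vb$. We write $\va\step{*}\vb$, and call $\vb$ \emph{reachable}
from $\va$, if a finite, possibly empty, sequence of steps leads from
$\va$ to $\vb$. For $U\subseteq T$, the net $\pn_U$ keeps only the
transitions of $U$. \emph{Transposing} a net exchanges $\Delta_t^-$
and $\Delta_t^+$ for all $t$, and so reverses every step.

A set $Q\subseteq P$ is a \emph{siphon} if every transition with an
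output in $Q$ has an input in $Q$. A \emph{trap} is a siphon of the
transposed net. For a step $\va\step{t}\vb$, a siphon $Q$ and a trap
$R$,
\begin{equation}\label{eq:siphon}
  \vb(Q)>0\ \Rightarrow\ \va(Q)>0
  \qquad\text{and}\qquad
  \va(R)>0\ \Rightarrow\ \vb(R)>0.
\end{equation}
Indeed, if $\va(Q)=0$, then $t$ has no input in $Q$, hence no output
in $Q$, and so $\vb(Q)=0$. The claim about $R$ follows by transposing.

\paragraph*{Linear inequalities.}

We use two classical facts on cones
(see~\cite[Chapter~7]{Sch86}). The first is a standard form of Farkas'
lemma.

\begin{lem}[Stiemke]\label{lem:stiemke}
  Let $\vec{v}_0,\ldots,\vec{v}_k\in\R^d$. Either
  $\sum_i\lambda_i\vec{v}_i=\vec{0}$ for some reals
  $\lambda_0,\ldots,\lambda_k>0$, or there is $\vy\in\R^d$ such that
  the numbers $\vy\cdot\vec{v}_i$ are nonnegative and not all zero.
\end{lem}

\begin{lem}[Carath\'eodory]\label{lem:cara}
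  A nonnegative linear combination of vectors of $\R^2$ is a
  nonnegative linear combination of at most two of them.
\end{lem}

In statements about complexity, all input numbers are rationals
written in binary. Linear programs can be solved in polynomial
time~\cite[Chapter~13]{Sch86}. Arithmetic operations, comparisons and
inner products can be computed in NC, that is, by uniform circuits of
polynomial size and polylogarithmic depth.

\subsection{Bi-separators}

An \emph{atom} is a homogeneous inequality $\theta(\m,\m')$ on pairs
of markings, of the form $\vec{c}\cdot(\m,\m')\leq0$ or
$\vec{c}\cdot(\m,\m')<0$. A \emph{clause} is a conjunction of atoms.
A formula $\varphi(\m,\m')$ is \emph{reflexive} if $\varphi(\m,\m)$
holds for all markings $\m$. A transition $t$ \emph{preserves}
$\varphi$ if, for every step $\va\step{t}\vb$ and every marking $\m$,
\[
  \varphi(\m,\va)\Rightarrow\varphi(\m,\vb)
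  \qquad\text{and}\qquad
  \varphi(\vb,\m)\Rightarrow\varphi(\va,\m).
\]

\begin{defi}[\cite{BE24}]
  A \emph{bi-separator} for $(\msrc,\mtgt)$ is a formula of linear
  arithmetic that is preserved by all transitions, true at
  $(\msrc,\msrc)$ and $(\mtgt,\mtgt)$, and false at $(\msrc,\mtgt)$.
\end{defi}

Fixing the first argument of a bi-separator to $\msrc$ gives a
separator in the sense of the introduction.

\section{A dichotomy for unreachability}\label{sec:dichotomy}

We show that when $\mtgt$ is unreachable, a single atom either proves
this or rules out some transition. The following definition gives the
second alternative the form that we need.

\begin{defi}
  An atom $\theta$ \emph{detects} a transition $t$ if, for every step
  $\va\step{t}\vb$ and every marking $\m$, at least one of
  $\theta(\va,\m)$ and $\theta(\m,\vb)$ holds.
\end{defi}

The model is the order of the reals: if $a<b$, then every $m$
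satisfies $a<m$ or $m<b$.

\begin{prop}\label{prop:dichotomy}
  Suppose that $\mtgt$ is not reachable from $\msrc$ in $\pn_U$. There
  is an atom $\theta$, false at $(\msrc,\mtgt)$ and preserved by every
  $t\in U$, such that
  \begin{enumerate}
  \item[(i)] $\theta$ is reflexive, or
  \item[(ii)] $\theta$ detects all transitions of a nonempty set
    $D\subseteq U$.
  \end{enumerate}
  The atom, a case that applies, and in case~(ii) the set $D$ can be
  found in polynomial time, with one linear program.
\end{prop}

\begin{proof}
  We work in $\pn_U$, and begin by looking for a vector $\vy\in\R^P$
  such that
  \begin{equation}\label{eq:lp}
    \text{the numbers }\ \vy\cdot(\msrc-\mtgt)\ \text{ and }\
    \vy\cdot\Delta_t\ \ (t\in U)\ \text{ are nonnegative and sum to }1.
  \end{equation}
  This is the linear program. Next, let $Q$ be the set of places empty
  in $\msrc$. While some $t\in U$ has an output but no input in $Q$,
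  delete the outputs of $t$ from $Q$. This uses each transition at
  most once, and ends with a siphon $Q$ such that $\msrc(Q)=0$. The
  same procedure, run from $\mtgt$ in the transposed net, gives a trap
  $R$ such that $\mtgt(R)=0$. There are four candidates for $\theta$,
  of which the first two are available when~\eqref{eq:lp} has a
  solution:
  \[
  \begin{array}{ll}
    \toprule
    \text{atom} & \text{property}\\
    \midrule
    \vy\cdot\m\leq\vy\cdot\m'\quad
      (\text{only if }\vy\cdot\msrc>\vy\cdot\mtgt)\quad
      & \text{is reflexive}\\
    \vy\cdot\m<\vy\cdot\m'
      & \text{detects }D=\{t\in U:\vy\cdot\Delta_t>0\}\\
    \m(Q)>0
      & \text{detects }D=\{t\in U: t\text{ has an input in }Q\}\\
    \m'(R)>0
      & \text{detects }D=\{t\in U: t\text{ has an output in }R\}\\
    \bottomrule
  \end{array}
  \]
  Each candidate is false at $(\msrc,\mtgt)$. Each is preserved by all
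  $t\in U$: the first two because no step decreases $\vy\cdot\m$, and
  the last two by~\eqref{eq:siphon}. The three detection claims hold
  because a step $\va\step{t}\vb$ with $t\in D$ satisfies,
  respectively, $\vy\cdot\va<\vy\cdot\vb$, $\va(Q)>0$ and $\vb(R)>0$.

  So we are done, unless~\eqref{eq:lp} has no solution and no $t\in U$
  has an input in $Q$ or an output in $R$. We show that in this
  situation $\msrc\step{*}\mtgt$, contrary to the hypothesis.

  By Lemma~\ref{lem:stiemke} and rescaling,
  $\mtgt-\msrc=\sum_{t\in U}x_t\Delta_t$ with all $x_t>0$. Starting at
  $\msrc$, fire the transitions used to compute $Q$, in the same
  order. Fire each such $t$ by an amount below $x_t/2$, small enough
  to exhaust no place. This is possible since, inductively, the empty
  places are exactly those of the current set $Q$, which contains no
  input of $t$. We get $\msrc\step{*}\va$, where the empty places of
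  $\va$ form the final set $Q$. Symmetrically, we get
  $\vb\step{*}\mtgt$, where the empty places of $\vb$ form $R$.
  Subtracting the amounts fired from the $x_t$ leaves
  \[
    \vb-\va=\sum_{t\in U}x'_t\Delta_t\qquad\text{with all }x'_t>0.
  \]

  No $t\in U$ has an input in $Q$. None has an input in the trap $R$,
  as it would then have an output in $R$. So
  $\vec{v}:=\sum_{t\in U}x'_t\Delta_t^-$ vanishes on $Q\cup R$. For a
  large integer $N$, the vector $\vec{v}/N$ is therefore below both
  $\va$ and $\vb$, and hence below every point of the segment joining
  them. From any such point we can fire each $t\in U$ in turn by the
  amount $x'_t/N$, since this consumes only $\vec{v}/N$ in total.
  Doing so adds $(\vb-\va)/N$ to the marking, and $N$ repetitions give
  $\va\step{*}\vb$. Thus $\msrc\step{*}\mtgt$.
\end{proof}

\section{Local closure and duality}\label{sec:local}

We recall the certificates of~\cite{BE24}. For atoms $\theta,\eta$ and
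a transition $t$, write
\begin{align*}
  \theta\fwd_t\eta &\quad\text{if}\quad
    \theta(\m,\va)\Rightarrow\eta(\m,\vb)
    \quad\text{for all steps $\va\step{t}\vb$ and markings $\m$},\\
  \theta\bwd_t\eta &\quad\text{if}\quad
    \theta(\vb,\m)\Rightarrow\eta(\va,\m)
    \quad\text{for all steps $\va\step{t}\vb$ and markings $\m$}.
\end{align*}
The backward relation is the forward relation of the transposed net,
applied to atoms with their two arguments swapped; this is how it is
phrased in~\cite{BE24}. For clauses, $\psi\fwd_t\psi'$ means that for
each atom $\eta$ of $\psi'$ there is an atom $\theta$ of $\psi$ with
$\theta\fwd_t\eta$, and likewise for $\bwd_t$. We write $\both_t$ when
both relations hold. In particular, $t$ preserves $\theta$ iff
$\theta\both_t\theta$.

\begin{defi}[\cite{BE24}]\label{def:local}
  A disjunction of clauses $\varphi_1\lor\cdots\lor\varphi_n$ is
  \emph{locally closed} if, for every transition $t$ and index $i$,
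  there are indices $j,j'$ with $\varphi_i\fwd_t\varphi_j$ and
  $\varphi_i\bwd_t\varphi_{j'}$. It is a \emph{locally closed
  bi-separator} for $(\msrc,\mtgt)$ if, in addition, it is true at
  $(\msrc,\msrc)$ and $(\mtgt,\mtgt)$, and false at $(\msrc,\mtgt)$.
\end{defi}

All transitions preserve a locally closed formula, so these are indeed
bi-separators. To build them, we pair each atom $\theta$ with its
\emph{dual}
\[
  \theta^*(\m,\m'):=\neg\theta(\m',\m),
\]
which is again an atom. For instance, the dual of
$\vy\cdot\m<\vy\cdot\m'$ is $\vy\cdot\m\leq\vy\cdot\m'$, and the dual
of $\m(Q)>0$ is $\m'(Q)\leq0$.

\begin{lem}\label{lem:dual}
  If $t$ preserves $\theta$, then $t$ preserves $\theta^*$. If
  $\theta$ detects $t$, then $\theta^*\both_t\theta$.
\end{lem}

\begin{proof}
  The two implications saying that $t$ preserves $\theta^*$ are the
  contrapositives of the two saying that $t$ preserves $\theta$. The
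  two implications defining $\theta^*\both_t\theta$ are
  $\neg\theta(\va,\m)\Rightarrow\theta(\m,\vb)$ and
  $\neg\theta(\m,\vb)\Rightarrow\theta(\va,\m)$. Each is equivalent to
  $\theta(\va,\m)\lor\theta(\m,\vb)$.
\end{proof}

\section{Constructing lexicographic bi-separators}\label{sec:construct}

Read $\theta$ as ``less than'' and $\theta^*$ as ``not greater than''.
Our certificate compares two markings by a first atom, breaks ties by
a second one, and so on.

\begin{thm}\label{thm:construct}
  If $\mtgt$ is not reachable from $\msrc$ in $\pn_U$, then $\pn_U$
  has a locally closed bi-separator for $(\msrc,\mtgt)$ with at most
  $|U|+1$ clauses of at most $|U|+1$ atoms each. It can be computed in
  polynomial time, with at most $|U|+1$ linear programs.
\end{thm}

\begin{proof}
  Put $U_1:=U$. For $i=1,2,\ldots$, apply
  Proposition~\ref{prop:dichotomy} to $U_i\subseteq U$, and call the
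  resulting atom $\theta_i$. In case~(ii), continue with
  $U_{i+1}:=U_i\setminus D$. In case~(i), stop and put $n:=i$. The
  sets $U_i$ shrink strictly, so $n\leq|U|+1$. Every round runs on a
  subnet of the input, with the original markings, so the total time
  is polynomial. Define
  \[
    \varphi:=\varphi_1\lor\cdots\lor\varphi_n,
    \qquad\text{where}\qquad
    \varphi_i:=\theta_1^*\land\cdots\land\theta_{i-1}^*\land\theta_i.
  \]

  At $(\msrc,\mtgt)$ every $\theta_i$ is false, and so is $\varphi$.
  At a pair $(\m,\m)$ the atom $\theta_n$ is true. If $\theta_i$ is
  the first atom true at that pair, then $\varphi_i$ holds there.
  Hence $\varphi$ is reflexive.

  For local closure, let $t\in U$, and let $r$ be the last index with
  $t\in U_r$. Then $t$ preserves $\theta_1,\ldots,\theta_r$ and, by
  Lemma~\ref{lem:dual}, their duals. So $\varphi_i\both_t\varphi_i$
  for $i\leq r$. If $i>r$, then $t$ was removed in round $r$, so
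  $\theta_r$ detects $t$, and $\theta_r^*\both_t\theta_r$ by
  Lemma~\ref{lem:dual}. As $\varphi_i$ contains
  $\theta_1^*,\ldots,\theta_r^*$, we get $\varphi_i\both_t\varphi_r$.
\end{proof}

\begin{exa}
  The running example of~\cite{BE24} has $\msrc=(2,0,0,0)$,
  $\mtgt=(0,0,1,0)$, and
  \[
    t_1\colon p_1\to p_2,\quad
    t_2\colon 2p_1+p_4\to p_3+p_4,\quad
    t_3\colon 2p_1+p_2\to p_1+p_3,\quad
    t_4\colon p_3\to p_4.
  \]
  With $R=\{p_1,p_2,p_4\}$, one execution of the construction is:
  \[
  \begin{array}{clll}
    \toprule
    i & \theta_i & \theta_i^* & D\\
    \midrule
    1 & \m(p_4)<\m'(p_4) & \m(p_4)\leq\m'(p_4) & \{t_4\}\\
    2 & \m(p_4)>0 & \m'(p_4)\leq0 & \{t_2\}\\
    3 & \m'(R)>0 & \m(R)\leq0 & \{t_1,t_3\}\\
    4 & \m'(p_3)\leq\m(p_3) & & \\
    \bottomrule
  \end{array}
  \]
  For instance, $t_2$ is removed in round~2. In both directions, it
  sends $\varphi_1$ to itself and the other three clauses to
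  $\varphi_2$.
\end{exa}

\begin{rem}
  The construction also satisfies $n\leq2|P|+1$. A round that uses
  $\vy\cdot\m<\vy\cdot\m'$ keeps only the effects orthogonal to $\vy$,
  so the dimension of their span drops. A round that uses $Q$ or $R$
  disconnects that set from all remaining transitions, so the number
  of places that are an input or an output drops. Both quantities are
  at most $|P|$, and neither ever grows.
\end{rem}

\section{Checking bi-separators in the plane}\label{sec:check}

We turn to~(b), which concerns all formulas and not only those
constructed above. We first treat a single pair of atoms.

\begin{prop}\label{prop:atom}
  Given a Petri net, a transition $t$ and atoms $\theta,\eta$, one can
  decide in NC whether $\theta\fwd_t\eta$, and whether
  $\theta\bwd_t\eta$.
\end{prop}

\begin{proof}
  By transposing, it is enough to treat $\fwd_t$. Let $\theta$ and
  $\eta$ be $\vec{c}\cdot(\m,\m')\sim0$ and
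  $\vec{c}'\cdot(\m,\m')\sim'0$, where
  ${\sim},{\sim'}\in\{\leq,<\}$. The relation fails iff there are
  markings $\m,\vec{r}$ and an amount $\alpha>0$ such that
  $\theta(\m,\vec{r}+\alpha\Delta_t^-)$ is true and
  $\eta(\m,\vec{r}+\alpha\Delta_t^+)$ is false. Divide both
  inequalities by $\alpha$ and put $\vec{z}:=(\m,\vec{r})/\alpha$.
  Failure becomes the solvability of
  \begin{equation}\label{eq:cex}
    \vec{z}\geq\vec{0},\qquad
    \vec{c}\cdot\vec{z}+\beta\sim0,\qquad
    \neg(\vec{c}'\cdot\vec{z}+\beta'\sim'0),
  \end{equation}
  where $\beta:=\vec{c}\cdot(\vec{0},\Delta_t^-)$ and
  $\beta':=\vec{c}'\cdot(\vec{0},\Delta_t^+)$.

  The last two constraints depend on $\vec{z}$ only through the point
  $\sum_i z_i\,(c_i,c'_i)\in\R^2$. By Lemma~\ref{lem:cara},
  if~\eqref{eq:cex} has a solution, then it has one with at most two
  nonzero coordinates. Try all pairs of coordinates in parallel. Each
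  pair leaves four linear inequalities, some possibly strict, in two
  unknowns. Fourier--Motzkin elimination decides such a system with a
  constant number of arithmetic operations and comparisons.
\end{proof}

\begin{thm}\label{thm:check}
  Given a Petri net, markings $\msrc,\mtgt$ and a formula $\varphi$,
  one can decide in NC whether $\varphi$ is a locally closed
  bi-separator for $(\msrc,\mtgt)$.
\end{thm}

\begin{proof}
  Check syntactically that $\varphi$ is a disjunction of clauses
  $\varphi_1,\ldots,\varphi_n$, and evaluate it at the three pairs of
  Definition~\ref{def:local}. Both tasks are in NC. Local closure is
  the conjunction of
  \[
    \bigwedge_{t\in T}\ \bigwedge_{i=1}^n\ \bigvee_{j=1}^n\
    \bigwedge_{\eta\text{ in }\varphi_j}\
    \bigvee_{\theta\text{ in }\varphi_i}\ \theta\fwd_t\eta
  \]
  and of the same expression with $\bwd_t$. This is a Boolean
  combination, of constant depth and polynomial size, of tests that
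  are in NC by Proposition~\ref{prop:atom}.
\end{proof}

\begin{rem}
  Each test above solves $O(|P|^2)$ systems of constant size, whereas
  the test of~\cite{BE24} solves one system in one unknown with
  $O(|P|)$ constraints. The shorter proof thus costs a factor of order
  $|P|$ in the number of arithmetic operations.
\end{rem}

\section{Conclusion}

Theorems~\ref{thm:construct} and~\ref{thm:check} give the theorem of
Blondin and Esparza in full, with $\min(|T|,2|P|)+1$ in place of
$2|T|+1$. The certificate is determined by a list of inequalities,
each but the last ruling out some transitions, and a transition ruled
out in round $r$ sends clause $i$ to clause $\min(i,r)$. Since the
definitions are unchanged, the reduction of~\cite[Section~7]{BE24}
from set-to-set reachability can be combined with these certificates
as it stands. We have not determined whether the new bound on the
number of clauses is optimal.

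\end{document}
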